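\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\adj}{\operatorname{adj}}

\title[Waring Problem for Integer Matrices]{Waring Problem for Matrices over the Integers and over Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge 2$ and $n\ge 4k^3\ln(2k)$. We show that every matrix in $M_n(\bbz)$ which is nonscalar modulo every prime is a sum of two $k$th powers of integer matrices. This covers all integer matrices outside a set of density $O(2^{-n^2})$, and a positive proportion of integer matrices are not such sums. We then prove an integral analogue of the Larsen--Shalev--Tiep theorem. If $f$ and $g$ are noncommutative polynomials that are nonconstant modulo every prime, then a large integer matrix whose rank distance from the scalars is at least a constant modulo every prime equals $f(X)+g(Y)$, unless its trace forbids it. For $g=\pm f$ this holds uniformly over all Dedekind domains.
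\end{abstract}

\maketitle

\section{Introduction}

Given a commutative ring $R$, the Waring matrix problem asks how many $k$th powers are needed to represent a matrix in $M_n(R)$, and in particular which matrices need only two. We first fix a setting in which any polynomial can take the place of $x^k$.

We call a polynomial $f\in\bbz\langle x_1,\ldots,x_\nu\rangle$ in noncommuting variables \emph{admissible} if its constant term is $0$ and its coefficients have greatest common divisor $1$. A \emph{value} of $f$ over $R$ is a matrix $f(X)$ with $X\in M_m(R)^\nu$ for some $m\ge 1$. Let
\[
T_f(R):=\{\Tr(F)\mid F\text{ is a value of }f\text{ over }R\}.
\]
This is an additive subgroup of $R$ (see Lemma \ref{traces}); e.g., $T_{x^k}(\bbz)=\bbz$. In analogy with \cite{LST11}, we define the \emph{support} of $A\in M_n(R)$ by
\[
\sigma(A):=\min\{\operatorname{rank}_{R/\mathfrak m}(A-aI_n)\mid a\in R,\ \mathfrak m\text{ a maximal ideal of }R\}.
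\]
So $\sigma(A)\ge 1$ means that $A$ is nonscalar modulo every maximal ideal.

For finite fields the problem is now well understood. Kishore and Singh \cite{KS22} showed that two $k$th powers suffice in $M_n(\bbf_q)$ for $q$ large, and Kishore, Vasiu, and Zhan \cite{KVZ24} made the bound on $q$ explicit. Larsen's conjecture \cite[Problem 1]{KVZ24} states that it is enough for $q^{n^2}$ to be large. After work of Breaz \cite{Bre25}, it was proved by Kishore and Mallick \cite{KM26}. See \cite{LYC26} for invertible summands and \cite{CKS26} for finite local rings.

Over $\bbz$ the problem is older, and the known results use more summands. Following \cite{GK77} and \cite{New85}, Vaserstein proved that three squares suffice for $n\ge 2$ \cite{Vas86} and that ten $k$th powers suffice for $n$ large \cite{Vas87}. Richman \cite{Ric87} showed that for $n\ge k$, over any commutative ring, a sum of $k$th powers is a sum of seven; see also \cite{KG13}. We know of no earlier result that represents a positive proportion of $M_n(\bbz)$ by two $k$th powers for general $k$.

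\begin{theorem}\label{thm1}
Let $k\ge 2$ and $n\ge 4k^3\ln(2k)$. Then every $A\in M_n(\bbz)$ that is nonscalar modulo every prime equals $X^k+Y^k$ for some $X,Y\in M_n(\bbz)$.

More generally, if $R$ is a principal ideal domain, then every $A\in M_n(R)$ with $\sigma(A)\ge 1$ and $\Tr(A)\in\bbz\cdot 1+kR$ is a sum of two $k$th powers.
\end{theorem}

E.g., the theorem applies to every integer matrix of this size that has two coprime off-diagonal entries. Its hypothesis cannot be dropped, for any $k$ and $n$ (see Proposition \ref{obstruction}). Densities below are taken with respect to growing cubes.

\begin{cor}\label{cor1}
For $k$ and $n$ as in Theorem \ref{thm1}, the set of matrices in $M_n(\bbz)$ that are not sums of two $k$th powers has upper density at most $2^{2-n^2}$. Its lower density is positive, and is at least $2^{-1-n^2}$ if $k$ is even.
\end{cor}

Larsen's conjecture was modeled on the theorem of Larsen, Shalev, and Tiep \cite{LST11} that two values of arbitrary nontrivial words suffice in large finite simple groups. For $SL_n(\bbz)$ with $n$ large, Avni and Meiri \cite{AM19} obtained $87$ values. For matrix algebras, Bre\v sar and \v Semrl \cite[Question 4.8]{BS23} asked whether a large trace zero matrix over a field is a difference of two values of a given nonconstant polynomial. Bre\v sar and Vol\v ci\v c \cite{BV24} proved this for algebraically closed fields of characteristic zero. Our second main result gives two summands over the integers.

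\begin{theorem}\label{thm2}
Let $f$ and $g$ be admissible. There exist $\rho$ and $n_0$, depending only on $f$ and $g$, with the following property. Let $R$ be a Dedekind domain, and assume that $R=\bbz$ or $g=\pm f$. Let $n\ge n_0$ and let $A\in M_n(R)$ satisfy $\sigma(A)\ge\rho$. Then $A=f(X)+g(Y)$ for some tuples $X,Y$ of matrices in $M_n(R)$ if and only if $\Tr(A)\in T_f(R)+T_g(R)$.
\end{theorem}

The hypothesis $\sigma(A)\ge\rho$ holds if $A$ has an invertible $\rho\times\rho$ submatrix that avoids the diagonal. In $M_n(\bbz)$ it holds outside a set whose density tends to $0$ as $n\to\infty$ (see Example \ref{EX1}). Taking $f=g=x^k$ we get directly:

\begin{cor}\label{cor2}
For each $k$ there exist $\rho$ and $n_0$ such that over every Dedekind domain, e.g., over the ring of integers of any number field, a matrix of size at least $n_0$ and support at least $\rho$ that is a sum of $k$th powers is a sum of two $k$th powers.
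\end{cor}

Theorem \ref{thm1} rests on a criterion that applies to all nonscalar matrices. Over a principal ideal domain, each of them can be written as $aI_n+NA_0$ with $N\neq 0$ and $\sigma(A_0)\ge 1$.

\begin{theorem}\label{thm3}
Let $R$ be a principal ideal domain, let $n\ge 17$, and let $A=aI_n+NA_0$ with $a,N\in R$, $N\neq0$, and $\sigma(A_0)\ge 1$. Let $P,Q\in R[x]$ be monic of degree $n$, and assume that $Q$ has a root in $R$. Then $A=B+C$ for some $B,C\in M_n(R)$ with $\chi_B=P$ and $\chi_C=Q$ if and only if
\[
\Tr(A)=\Tr(P)+\Tr(Q)\quad\text{and}\quad P(x)\equiv(-1)^nQ(a-x)\pmod N.
\]
\end{theorem}

Over fields other than $\bbf_2$ this is essentially due to Breaz \cite{Bre25}, and \cite{KM26} treats $\bbf_2$ for polynomials of a special type. From these papers we take the idea of giving one summand an eigenvector, which frees a row of the other summand. Lower-upper decompositions are used in \cite{KVZ24}, and triangular block matrices with disjoint spectra in \cite{BS23}. The arguments over fields need canonical forms or counting. We replace them by a basis in which a subdiagonal of $A$ vanishes. For Theorem \ref{thm2} we use a block version of the construction, together with theorems of Amitsur, Skolem, and Ekedahl.

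We do not classify the sums of two $k$th powers among the matrices that are scalar modulo some prime, and we do not estimate the constants in Theorem \ref{thm2}.

Section \ref{S2} constructs characteristic polynomials that force a matrix to be a $k$th power. Section \ref{S3} studies a block analogue of cyclic matrices, and Section \ref{S4} finds such matrices among the values of a polynomial. Section \ref{S5} gives the normal form. The theorems are proved in Section \ref{S6}. Matrices congruent to scalars and Corollary \ref{cor1} are treated in Section \ref{S7}, and Section \ref{S8} lists open problems.

\medskip
\noindent{\bf Additional notations.} Fields count as Dedekind domains and as principal ideal domains. We write $\chi_A$ for the characteristic polynomial, and $A\sim B$ for similarity under $GL_n(R)$. For $P=x^n-\tau x^{n-1}+\cdots$ let $\Tr(P):=\tau$. Two polynomials are \emph{comaximal} if they generate the unit ideal of $R[x]$. Let $e_1,\ldots,e_n$ be the standard basis of $R^n$. Let $J=J_n$ be given by $Je_j=e_{j+1}$ for $j<n$ and $Je_n=0$. Block diagonal matrices are denoted by $\Diag(A_1,\ldots,A_s)$, and $*$ stands for an unspecified block. The values of an admissible polynomial include the zero matrices and are stable under similarity and direct sums.

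\section{On powers}\label{S2}

Let $k\ge 2$. We say that a monic $P\in R[x]$ is \emph{$k$-radical} if $x$ is a $k$th power in $R[x]/(P)$. By the Cayley--Hamilton theorem, a matrix $B$ for which $\chi_B$ is $k$-radical is the $k$th power of a polynomial in $B$.

\begin{prop}\label{radical}
Let $R$ be a commutative ring, $n\ge 4k^3\ln(2k)$, and $\tau\in\bbz\cdot1+kR$. Then there is a $k$-radical $P\in R[x]$ of degree $n$ with $\Tr(P)=\tau$ and $P(1)=0$.
\end{prop}

\begin{proof}
Write $\tau=k\theta+j+1$ with $\theta\in R$ and $j\in\{0,\ldots,k-1\}$. Let $p_1,\ldots,p_j$ be the $j$ smallest primes greater than $k+1$, and let $\delta_0:=\sum_i(p_i-1)$. Modulo $k$, every residue (for $k$ odd) or every even residue (for $k$ even) is a difference of two units. So there are $\epsilon\in\{0,1\}$ and integers $m\in[1,k-1]$ and $m'\in[2,k+1]$, both prime to $k$, with $\epsilon+m-m'\equiv n+\delta_0-1\pmod k$. Let
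\[
D:=\frac{x^{m'}-1}{x-1}\prod_{i=1}^j\frac{x^{p_i}-1}{x-1}.
\]
Its degree is $\delta:=\delta_0+m'-1$, and $\Tr(D)=-j-1$. The number $r:=(n+\delta-\epsilon-m)/k$ is an integer.

We check that $r\ge\delta+2$. The $p_i$ are among the first $2k-1$ primes. For $t\ge3$ the $t$th prime is less than $2t\ln t$ (see \cite{RS62}). Hence $\delta\le k+4k(k-1)\ln(2k)$, and
\[
(k-1)\delta+3k\le k^2+2k+4k(k-1)^2\ln(2k)\le n.
\]
As $\epsilon+m\le k$, this gives $r\ge\delta+2$.

The integer $L:=m'p_1\cdots p_j$ is prime to $k$. The polynomial $(x-1)D$ is a product of distinct cyclotomic factors of $x^L-1$. Choose $u\ge0$ such that $L$ divides $m+uk$. Let
\[
h:=x^r-\theta x^{r-1}+h_0,
\]
where $h_0$ is the unique polynomial of degree at most $\delta$ for which $h\equiv x^u$ modulo $(x-1)D$. Then $\Tr(h)=\theta$, and $(x-1)D$ divides $x^mh^k-1$. Put
\[
P_1:=(x^mh^k-1)/D\quad\text{and}\quad P:=x^\epsilon P_1.
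\]
So $P$ is monic of degree $n$, $\Tr(P)=k\theta+j+1=\tau$, and $P(1)=0$.

In $R[x]/(P_1)$ we have $x^mh^k=1$. Thus $x$ is a unit whose $m$th power is a $k$th power. As $\gcd(m,k)=1$, $x$ is itself a $k$th power there. Moreover $x$ and $P_1$ are comaximal, so $P$ is $k$-radical by the Chinese remainder theorem.
\end{proof}

\section{Block cyclic matrices}\label{S3}

In this section $R$ is any commutative ring and $d\ge1$ is fixed. Let $E$ be the matrix with columns $e_1,\ldots,e_d$; its number of rows is determined by the context.

\begin{defn}
Let $n\ge d$, and let $H=(h_{ij})\in M_n(R)$ have $h_{j+d,j}=1$ for all $j\le n-d$. We call $H$ \emph{$d$-upper} if $h_{ij}=0$ for $i>j+d$, and \emph{$d$-lower} if $h_{ij}=0$ for $i<j+d$.

A \emph{$d$-companion matrix} is a matrix $J_n^d+E\psi$ with $\psi$ of size $d\times n$. Its \emph{corner} is its upper left $d\times d$ block $\psi E$. A matrix is \emph{$d$-cyclic} if it is similar to a $d$-companion matrix.
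\end{defn}

Conjugation by $\begin{pmatrix}I&\psi\\0&I\end{pmatrix}$ shows that for $S\in M_d(R)$ we have
\begin{equation}\label{EQ1}
\begin{pmatrix}S&*\\E&H\end{pmatrix}\sim\begin{pmatrix}S+\psi E&*\\E&H-E\psi\end{pmatrix}.
\end{equation}

\begin{lemma}\label{split}
If $\chi_{A_1}$ and $\chi_{A_2}$ are comaximal, then every upper or lower triangular block matrix with diagonal blocks $A_1,A_2$ is similar to $\Diag(A_1,A_2)$.
\end{lemma}

\begin{proof}
The determinant of the map $W\mapsto A_1W-WA_2$ is, up to sign, the resultant of $\chi_{A_1}$ and $\chi_{A_2}$, which is a unit. So a unipotent block conjugation removes the off-diagonal block.
\end{proof}

The next lemma is a version of the controller form of linear systems theory (cf.\ \cite{Bru70}).

\begin{lemma}\label{completion}
(a) A $d$-upper matrix $H$ is $d$-cyclic. By changing only its first $d$ rows, it can be made similar to any given $d$-cyclic matrix of the same size.

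(b) If $K$ is $d$-lower, then for each $\psi$ there is $y$ with $K+Ey\sim J^d+E\psi$ and $yE=\psi E$.
\end{lemma}

\begin{proof}
(a) Define rows by $\xi_i:=e_i^T$ for $i>n-d$ and $\xi_i:=\xi_{i+d}H$ for $i\le n-d$. The matrix $\Theta$ with these rows is upper unitriangular, and $\Theta H\Theta^{-1}$ is a $d$-companion matrix. If $H_0$ is any $d$-companion matrix, then $H_0-\Theta H\Theta^{-1}$ vanishes outside the first $d$ rows. As $\Theta$ is upper triangular, so does $\Theta^{-1}H_0\Theta-H$.

(b) Define columns by $v_j:=e_j$ for $j\le d$ and $v_j:=Kv_{j-d}$ for $j>d$. The matrix $\Theta$ with these columns is lower unitriangular, and $Kv_j=0$ for $j>n-d$. So $K=\Theta J^d\Theta^{-1}$ and $\Theta E=E$. Take $y:=\psi\Theta^{-1}$.
\end{proof}

For $d=1$ the corner is the trace. For $d>1$ it is not an invariant of similarity, and we will have to prescribe it.

\begin{prop}\label{corner}
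Let $d=2b$, let $D$ be $d$-cyclic, and let $G_1,\ldots,G_{10}\in M_b(R)$. Assume that the characteristic polynomials of these eleven matrices are pairwise comaximal, and let $C:=\Diag(G_1,\ldots,G_{10},D)$. Then every $Z\in M_d(R)$ with $\Tr(Z)=\Tr(C)$ is the corner of a $d$-companion matrix similar to $C$.
\end{prop}

\begin{proof}
We can assume that $D=J^d+E\psi$; so $\Tr(\psi E)=\Tr(D)$. If $S\in M_d(R)$ and $\chi_S$ is comaximal with $\chi_D$, then Lemma \ref{split} and (\ref{EQ1}) give
\[
\Diag(S,D)\sim\begin{pmatrix}S&0\\E&D\end{pmatrix}\sim\begin{pmatrix}S+\psi E&*\\E&J^d\end{pmatrix}.
\]
The last matrix is a $d$-companion matrix with corner $S+\psi E$. Applying this five times, it suffices to write $Z-\psi E=S_1+\cdots+S_5$ with $S_i\sim\Diag(G_{2i-1},G_{2i})$.

By Lemma \ref{split} we can take
\[
S_i=\Theta_i\begin{pmatrix}G_{2i-1}&W_i\\0&G_{2i}\end{pmatrix}\Theta_i^{-1}
\]
with arbitrary $W_i\in M_b(R)$. Let $\Theta_1:=I_d$ and $\Theta_2:=\begin{pmatrix}0&I\\I&0\end{pmatrix}$, and let $\Theta_3,\Theta_4,\Theta_5$ be $\begin{pmatrix}I&0\\Y&I\end{pmatrix}$ for $Y=I_b,J_b,J_b^T$. We have to show that the linear map
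\[
(W_1,\ldots,W_5)\mapsto\sum_i\Theta_i\begin{pmatrix}0&W_i\\0&0\end{pmatrix}\Theta_i^{-1}
\]
is onto the matrices of trace zero. The first two terms give arbitrary off-diagonal blocks. The other three have diagonal blocks $(-W_iY,YW_i)$. Using the term with $Y=I_b$, it remains to check that every trace zero matrix in $M_b(R)$ has the form $[J,W_4]+[J^T,W_5]$.

For the matrix units we have $[J,E_{ij}]=E_{i+1,j}-E_{i,j-1}$, where a term with an index out of range is $0$. So the image of $[J,\cdot\,]$ contains all $E_{i+1,i+1}-E_{ii}$ and, by induction on $j$, all $E_{ij}$ with $i>j$. Transposition gives the $E_{ij}$ with $i<j$.
\end{proof}

A \emph{chain} for $B\in M_n(R)$ is a sequence $v,Bv,\ldots,B^{l-1}v$ with $l\ge1$. We say that $B$ has \emph{type $(c,r)$} if there are $c$ chains of a common length $l$ which together form part of a basis of $R^n$, with $n-cl\le r$.

\begin{lemma}\label{recut}
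If $B\in M_n(R)$ has type $(c,r)$, $d=ct$ for an integer $t\ge 2r$, and $n\ge 2d$, then $B$ is $d$-cyclic.
\end{lemma}

\begin{proof}
We can assume that $r=n-cl$. Let the chains start at $v_1,\ldots,v_c$, and let $L_j$ be the span of the $B^{j'}v_i$ with $j'\le j$. Complete the chains to a basis by vectors $w_1,\ldots,w_r$, with span $W$.

Suppose that $BW\subset W+L_j$ with $1\le j\le l-1$. Subtracting suitable elements of $L_{j-1}$ from the $w_i$ achieves $BW\subset W+L_{j-1}$. So we can assume that $BW\subset W+L_0$, and then
\begin{equation}\label{EQ2}
B^jW\subset W+L_{j-1}\quad\text{for }1\le j\le l.
\end{equation}

Let $m:=\lfloor n/d\rfloor\ge2$. Write $n=n_1+\cdots+n_c$ with $n_i\in\{\lfloor n/c\rfloor,\lceil n/c\rceil\}$. As $tm\le n_i\le t(m+1)$, we can write $n_i=n_{i,1}+\cdots+n_{i,t}$ with $n_{i,a}\in\{m,m+1\}$. The numbers $r_i:=n_i-l$ are nonnegative and have sum $r$. Mark the pairs $(i,a)$ with $a\in\{2,4,\ldots,2r_i\}$, and assign to each marked pair its own vector $w$ among $w_1,\ldots,w_r$.

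Cut the $i$th chain into $t$ consecutive pieces. The $a$th piece has length $n_{i,a}-1$ if $(i,a)$ is marked, and length $n_{i,a}$ otherwise. A marked piece has the form $Bu,\ldots,B^{n_{i,a}-1}u$, where $u$ is the last vector of an unmarked piece. Replace it by the chain of length $n_{i,a}$ that starts at $u+w$.

We now have $d$ chains of lengths $m$ or $m+1$, with $n$ vectors in total. Their span contains the unmarked pieces. Hence it contains $W$ and, as first pieces are unmarked, $L_{m-1}$. By (\ref{EQ2}) it contains $B^jW$ for $j\le m$, and so it contains the marked pieces too. Thus the $n$ vectors form a basis.

Order the chains with the longer ones first, and list their first vectors, then their second vectors, and so on. In this basis $B$ is $d$-upper, and Lemma \ref{completion} (a) applies.
\end{proof}

\section{On values of polynomials}\label{S4}

In this section $f$ is admissible of degree $\kappa$. The first lemma extends an observation that underlies the trace criteria of \cite{Ric87} and \cite{KG13}.

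\begin{lemma}\label{traces}
There exists $s$, depending only on $f$, such that for every commutative ring $R$ the set $T_f(R)$ is an additive group, and each of its elements is the trace of a value of size $s$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a set of representatives, up to rotation, of the nonempty words of length at most $\kappa$ that are not proper powers. There are integers $c_{w,j}$ such that for all $X$ we have
\[
\Tr f(X)=\sum_{w\in\mathcal W}\sum_{j=1}^{\kappa}c_{w,j}\Tr\bigl(w(X)^j\bigr).
\]
Let $\Sigma\subset R^\kappa$ be the set of the vectors $(\Tr M,\ldots,\Tr M^\kappa)$, where $M$ is a square matrix over $R$. Such a vector is the image of $\det(I-zM)$ under the homomorphism that sends $\phi\in(1+zR[z])/(z^{\kappa+1})$ to the coefficients of $z,\ldots,z^\kappa$ in $-z\phi'/\phi$. Every $\phi$ arises from a companion matrix of size $\kappa$. So $\Sigma$ is a group, and matrices of size $\kappa$ give all of it.

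Given $w=x_{i_1}\cdots x_{i_l}\in\mathcal W$ and $M\in M_\kappa(R)$, take $l$ copies of $R^\kappa$ indexed by $\bbz/l\bbz$. Let $x_{i_u}$ map the copy $u+1$ to the copy $u$, by $M$ if $u=l$ and by the identity otherwise. Each variable acts as zero on the copies where it has not been defined. A word has trace $0$ on this module unless it is a rotation of a power of $w$. As $w$ is not a proper power, $w^j$ has trace $\Tr M^j$.

Taking the direct sum over $w\in\mathcal W$, we see that $T_f(R)$ is the image of $\Sigma^{\mathcal W}$ under a homomorphism, and that $s:=\kappa\sum_{w\in\mathcal W}|w|$ works.
\end{proof}

We need three classical results. For (a), which is due to Amitsur, see \cite{Row80}. For (b) see \cite{Sko34} or \cite{CR84}. For (c) see \cite{Eke91}.

\begin{theorem}\label{classical}
(a) Let $F$ be a nonzero noncommutative polynomial of degree less than $2\ell$ over a field. If $\Xi$ is a tuple of generic $\ell\times\ell$ matrices, then $\det F(\Xi)\neq0$. (The matrix $F(\Xi)$ is nonzero and lies in the generic division algebra.)

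(b) A polynomial in commuting variables with coprime integer coefficients takes a unit value at some tuple of algebraic integers.

(c) Let $Z\subset\mathbb A^t_\bbz$ be a closed subscheme whose generic fibre has codimension at least $2$. Then the points of $\bbz^t$ whose reduction modulo $p$ lies outside $Z(\bbf_p)$ for all primes $p$ have density $\prod_p(1-p^{-t}|Z(\bbf_p)|)$.
\end{theorem}

\begin{lemma}\label{sieve}
Let $B\in M_n(\bbz)$. Assume that for every prime $p$, all eigenspaces of $B$ over $\overline{\bbf}_p$ have dimension at most $\mu$. If $c:=\mu+2$ and $n\ge c+3$, then $B$ has type $(c,c+2)$.
\end{lemma}

\begin{proof}
Let $l:=\lfloor(n-3)/c\rfloor$; so $3\le n-cl\le c+2$. Let $Z\subset\mathbb A^{cn}_\bbz$ be the closed subscheme of the tuples $(v_1,\ldots,v_c)$ for which the $B^jv_i$ with $0\le j<l$ are linearly dependent.

A point of $Z(\bbf_p)$ satisfies $\sum_iq_i(B)v_i=0$ for some nonzero tuple $(q_i)$ of polynomials in $\bbf_p[x]$ of degree less than $l$. Let $q$ be their monic greatest common divisor and let $r:=\deg q$. The map $(v_i)\mapsto\sum_iq_i(B)v_i$ has the same image as $q(B)$, so its rank is at least $n-\mu r$. For given $r$ there are at most $p^{r+c(l-r)}$ tuples $(q_i)$. Hence
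\[
p^{-cn}|Z(\bbf_p)|\le\sum_{r\ge0}p^{r+c(l-r)-n+\mu r}=p^{cl-n}\sum_{r\ge0}p^{-r}\le2p^{-3}.
\]
By the Lang--Weil estimate \cite{LW54}, a component of codimension at most $1$ in the generic fibre would give $|Z(\bbf_p)|\gg p^{cn-1}$ for infinitely many $p$. So there is no such component.

By Theorem \ref{classical} (c), there are $v_1,\ldots,v_c\in\bbz^n$ for which the $B^jv_i$ are linearly independent modulo every prime. These vectors are part of a basis of $\bbz^n$.
\end{proof}

\begin{prop}\label{values}
Let $\pi\in\bbz[x]$ be monic. There exist $\ell,c\ge1$ and a value $F\in M_\ell(\bbz)$ of $f$ such that:

(a) $\chi_F$ and $\pi$ are comaximal in $\bbz[x]$;

(b) for each $m$ with $\ell m\ge c+3$, there is a value $F^{[m]}\in M_{\ell m}(\bbz)$ of $f$ that has type $(c,c+2)$ and characteristic polynomial $\chi_F^m$.
\end{prop}

\begin{proof}
For each prime $p$ and each $\lambda\in\overline{\bbf}_p$, the polynomial $f-\lambda$ is nonzero over $\overline{\bbf}_p$. So Theorem \ref{classical} (a) shows that for generic matrices $\Xi$ of any size at least $\kappa$ we have
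\begin{equation}\label{EQ3}
\det(f(\Xi)-\lambda I)\neq0\quad\text{over }\overline{\bbf}_p.
\end{equation}
In particular, in size $\kappa$, the integer polynomial $\det\pi(f(\Xi))$ is nonzero modulo every prime. By Theorem \ref{classical} (b), it takes a unit value at a tuple of matrices over the ring of integers of a number field. Restriction of scalars gives $X_0\in M_\ell(\bbz)^\nu$ with $\ell\ge\kappa$ such that $\pi(F)$ is invertible for $F:=f(X_0)$. This proves (a).

Now let $\Xi$ be generic of size $\ell$, and let $q:=\kappa\ell+1$. Let $X(z)\in M_\ell(\bbz[z])^\nu$ be obtained from $X_0+\Xi$ by replacing the entries of $\Xi$ by $z,z^q,z^{q^2},\ldots$. This substitution takes distinct monomials of degree less than $q$ to distinct powers of $z$. By (\ref{EQ3}), $\det(f(X(z))-\lambda I)\in\overline{\bbf}_p[z]$ is nonzero for all $p$ and $\lambda$. Its degree is at most some $\mu$ independent of $p$ and $\lambda$.

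Let $F^{[m]}$ be the matrix of $f(X(z))$ acting on the free $\bbz$-module $(\bbz[z]/(z^m))^\ell$. It is a value of $f$, and it is block triangular with all diagonal blocks equal to $F$. Over $\overline{\bbf}_p$, the cokernel of $F^{[m]}-\lambda I$ is a quotient of the cokernel of $f(X(z))-\lambda I$ on $\overline{\bbf}_p[z]^\ell$, which has dimension at most $\mu$. So (b) follows from Lemma \ref{sieve}.
\end{proof}

\section{Subdiagonal entries in conjugacy classes}\label{S5}

In this section $R$ is a Dedekind domain. We use the following parts of Steinitz's theory. Finitely generated torsion-free modules are projective. A projective module of rank $r\ge1$ has a free direct summand of rank $r-1$. Stably free modules are free.

\begin{lemma}\label{clear}
Let $H=(h_{ij})\in M_m(R)$ and $\Omega\subset\{1,\ldots,m\}$. Choose $t$ rows or columns in total, with indices outside $\Omega$, and assume that $|\Omega|\ge t+1$. After a change of basis in $L:=\sum_{\omega\in\Omega}Re_\omega$, the chosen rows and columns vanish at all but $t+1$ of the positions in $\Omega$.
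\end{lemma}

\begin{proof}
The chosen columns project to vectors in $L$, and the chosen rows restrict to linear forms on $L$. Let $L_0$ be the saturation of the span of these vectors, and write $L=L_0\oplus L'$. The common kernel of the forms on $L'$ is a direct summand of rank at least $|\Omega|-t$. So it has a free direct summand $L_1$ of rank $|\Omega|-t-1$. There is a complement to $L_1$ in $L$ that contains $L_0$. It is stably free, hence free. Take the union of a basis of this complement and a basis of $L_1$.
\end{proof}

\begin{prop}\label{subdiagonal}
Let $m\ge16d$ and $H\in M_m(R)$. There is a basis of $R^m$ beginning with $e_1,\ldots,e_d$ in which $h_{j+d,j}=0$ for all $j\le m-d$.
\end{prop}

\begin{proof}
Treating separately the $d$ principal submatrices given by the residue classes of the indices modulo $d$, we can assume that $d=1$. Write $j\to i$ if $h_{ij}=0$. We have to get a path that starts at $1$ and visits each index once.

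We apply Lemma \ref{clear} to a decreasing sequence of sets $\Omega$. Each application preserves the entries with both indices outside $\Omega$. It also preserves the vanishing of an outside row or column on all of $\Omega$.

First take $\Omega=\{4,\ldots,m\}$ and make the rows and the columns with indices $2$ and $3$ vanish on $\{9,\ldots,m\}$. Next, for $i=9,\ldots,13$ in turn, take $\Omega=\{i,\ldots,m\}$. It has at least $4$ elements, so we can make one row and one column vanish at $i$. In this way we get
\[
1\to9\to4\to10\to5\to11\to6\to12\to7\to13\to8.
\]
For $i=14,\ldots,m-2$ the set $\{i,\ldots,m\}$ has at least $3$ elements, so we can make one column vanish at $i$. This gives $8\to14\to\cdots\to m-2$. By the first step, the path ends with $m-2\to2\to m-1\to3\to m$.
\end{proof}

\begin{cor}\label{normalform}
Let $n\ge17d$ and $A\in M_n(R)$. Assume that there are $v_1,\ldots,v_d\in R^n$ such that $v_1,\ldots,v_d,Av_1,\ldots,Av_d$ are part of a basis. Then
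\[
A\sim\begin{pmatrix}0_d&*\\E&A'\end{pmatrix},
\]
where for every $N\in R$ we can write $NA'=H-K$ with $H$ $d$-upper and $K$ $d$-lower.
\end{cor}

\begin{proof}
The given basis yields the block form. By Proposition \ref{subdiagonal} we can keep this form and assume that the entries $(j+d,j)$ of $A'$ are $0$. Let $H$ be the sum of $J^d$ and the part of $NA'$ in the positions $(i,j)$ with $i<j+d$. Then $K:=H-NA'$ is $d$-lower.
\end{proof}

\begin{lemma}\label{pairs}
Vectors $v_1,\ldots,v_d$ as in Corollary \ref{normalform} exist in each of the following cases:

(a) $R$ is a principal ideal domain, $n\ge3$, $d=1$, and $\sigma(A)\ge1$;

(b) $\sigma(A)\ge4d+1$.
\end{lemma}

\begin{proof}
(a) A nonscalar matrix of size $n\ge3$ over a principal ideal domain is similar to a matrix $(b_{ij})$ in which $b_{12}$ divides all off-diagonal entries and all differences of diagonal entries. This is due to Laffey and Reams \cite{LR94} for $\bbz$ and to Stasinski \cite[Theorem 5.6]{Sta16} in general. As $\sigma(A)\ge1$, $b_{12}$ is a unit. Take for $v_1$ the second basis vector.

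(b) Suppose that $v_1,Av_1,\ldots,v_i,Av_i$ have been found, with $0\le i<d$, and let $W$ be their span. Write $R^n=W\oplus Rv_0\oplus V$ with $V$ free. Let $\xi$ be the coordinate along $v_0$, let $\operatorname{pr}$ be the projection to $V$, and let $a:=\xi(Av_0)$. The module $V_0:=\{z\in V\mid\xi(Az)=0\}$ is a direct summand of $R^n$ of corank at most $2i+2$. Hence the map
\[
\phi:V_0\to V,\qquad z\mapsto\operatorname{pr}((A-aI_n)z),
\]
has rank at least $\sigma(A)-(2i+2)-(2i+1)\ge2$ modulo every maximal ideal.

Let $u:=\operatorname{pr}(Av_0)$. We claim that $u+\phi(z)$ is unimodular for some $z\in V_0$. Fix a maximal ideal $\mathfrak m_0$ and $z_1\in V_0$ with $u_1:=\phi(z_1)$ nonzero modulo $\mathfrak m_0$. Only finitely many maximal ideals contain all coordinates of $u_1$. By the Chinese remainder theorem there is $z_0$ such that $u_0:=u+\phi(z_0)$ is nonzero modulo each of these and is independent of $u_1$ modulo $\mathfrak m_0$. Then $u_0$ and $u_1$ are dependent modulo only finitely many maximal ideals. Modulo each of these, $u_0$ or $u_0+u_1$ is nonzero. So the Chinese remainder theorem gives $\lambda\in R$ with $u_0+\lambda u_1$ unimodular. This proves the claim.

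For such a $z$ put $v_{i+1}:=v_0+z$. Then $R^n=W\oplus Rv_{i+1}\oplus V$. The vector $(A-aI_n)v_{i+1}$ lies in $W\oplus V$, and its component in $V$ is $u+\phi(z)$, which is part of a basis of $V$. This ends the induction.
\end{proof}

\section{Proofs of the main theorems}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm3}]
The conditions are necessary, as $B\equiv aI_n-C\pmod N$. Assume that they hold. Write
\[
Q^-(x):=(-1)^nQ(a-x)=(x-c)Q_1(x)\quad\text{with }c\in R.
\]
Then $P\equiv Q^-\pmod N$ and $\Tr(P)-\Tr(Q^-)=N\Tr(A_0)$. It suffices to find $B$ with $\chi_B=P$ such that $B-NA_0$ has characteristic polynomial $Q^-$. Indeed, $A-B=aI_n-(B-NA_0)$ then has characteristic polynomial $Q$.

By Lemma \ref{pairs} (a) and Corollary \ref{normalform} with $d=1$, we can assume that
\[
A_0=\begin{pmatrix}0&*\\e_1&A'\end{pmatrix}\quad\text{and}\quad NA'=H-K,
\]
with $H$ $1$-upper and $K$ $1$-lower. By Lemma \ref{completion} (b) there is a row $y$ such that $C':=K+e_1y$ has characteristic polynomial $Q_1$. The matrix $B':=H+e_1y=C'+NA'$ is $1$-upper. For a row $w\in R^{n-1}$ let
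\[
B:=\begin{pmatrix}c&w\\Ne_1&B'\end{pmatrix},\quad\text{so that}\quad B-NA_0=\begin{pmatrix}c&*\\0&C'\end{pmatrix}.
\]
The second matrix has characteristic polynomial $Q^-$ for every $w$. For the first we have
\[
\chi_B=(x-c)\chi_{B'}-N\,w\adj(xI-B')e_1.
\]
As $B'$ is $1$-upper, the entries of $\adj(xI-B')e_1$ are monic polynomials of degrees $n-2,n-3,\ldots,0$. The polynomial $(x-c)\chi_{B'}-P$ is divisible by $N$ because $B'\equiv C'\pmod N$. It has degree at most $n-2$ by the trace condition. So we can choose $w$ with $\chi_B=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{radical} there are $k$-radical $P,Q$ of degree $n$ with $\Tr(P)=\Tr(A)$, $\Tr(Q)=0$, and $Q(1)=0$. As $n\ge17$, Theorem \ref{thm3} with $a=0$ and $N=1$ gives $A=B+C$ with $\chi_B=P$ and $\chi_C=Q$. Both $B$ and $C$ are $k$th powers.
\end{proof}

For general polynomials, knowing the characteristic polynomials of the summands is not enough. We prescribe their similarity classes.

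\begin{prop}\label{classes}
Let $R$ be a Dedekind domain, $d=2b$, and $n\ge17d$. Let $B_0\in M_n(R)$ be $d$-cyclic, and let
\[
C_0=\Diag(G_0,G_1,\ldots,G_{10},D,U)\in M_n(R)
\]
have blocks with pairwise comaximal characteristic polynomials. Assume that $G_0$ has size $d$, that $G_1,\ldots,G_{10}$ have size $b$, that $D$ is $d$-cyclic, and that $U$ has size $u\le d$. Then each $A\in M_n(R)$ with $\sigma(A)\ge4d+1$ and $\Tr(A)=\Tr(B_0)-\Tr(C_0)$ equals $B-C$ for some $B\sim B_0$ and $C\sim C_0$.
\end{prop}

\begin{proof}
By Lemma \ref{pairs} (b) and Corollary \ref{normalform} we can assume that
\[
A=\begin{pmatrix}0_d&*\\E&H-K\end{pmatrix}
\]
with $H$ $d$-upper and $K$ $d$-lower. As $u\le d$, the matrix $H_1:=H+\Diag(0,U)$ is $d$-upper, and $K=\begin{pmatrix}K'&0\\ *&0_u\end{pmatrix}$ with $K'$ $d$-lower.

The matrix $\begin{pmatrix}0&0\\E&H_1\end{pmatrix}$ is also $d$-upper. By Lemma \ref{completion} (a) there is $Z\in M_d(R)$ with
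\[
B_0\sim\begin{pmatrix}Z&*\\E&H_1\end{pmatrix}.
\]
As $\Tr(H_1)=\Tr(A)+\Tr(U)$, we have $\Tr(Z)=\Tr(C_0)-\Tr(U)$. So $Z-G_0$ has the same trace as $C_1:=\Diag(G_1,\ldots,G_{10},D)$. By Proposition \ref{corner} and Lemma \ref{completion} (b), there is $y'$ such that
\[
K'+Ey'\sim C_1\quad\text{and}\quad y'E=Z-G_0.
\]
Let $y$ be obtained from $y'$ by appending $u$ zero columns. By (\ref{EQ1}) with $\psi=-y$, the matrix $B_0$ is similar to a matrix
\[
B=\begin{pmatrix}G_0&*\\E&H_1+Ey\end{pmatrix}.
\]
Then
\[
C:=B-A=\begin{pmatrix}G_0&*&*\\0&K'+Ey'&0\\0&*&U\end{pmatrix}.
\]
Two applications of Lemma \ref{split} give $C\sim\Diag(G_0,C_1,U)=C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The trace condition is clearly necessary. For the converse we will apply Proposition \ref{classes} to a value $B_0$ of $f$ and a value $C_0$ of $-g$. Note that $T_{-g}(R)=T_g(R)$ by Lemma \ref{traces}.

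\smallskip
Step 1: the constants. We fix $t\ge1$ and a value $\Gamma\in M_\gamma(\bbz)$ of $-g$ such that
\begin{equation}\label{EQ4}
T_f(R)+T_g(R)=\bigcup_{j=0}^{t-1}\bigl(T_f(R)-j\Tr(\Gamma)\bigr).
\end{equation}
If $g=\pm f$, or if $R=\bbz$ and $T_f(\bbz)=T_g(\bbz)=0$, take $t=1$ and $\Gamma=0_1$. In the remaining case $R=\bbz$, and after possibly interchanging $f$ and $g$ we have $T_f(\bbz)=t\bbz$ with $t\ge1$. Then take $\Gamma$ whose trace generates $T_g(\bbz)$.

Apply Proposition \ref{values} twelve times to $-g$. This gives integer values $F_0,\ldots,F_{11}$ of $-g$ such that $x\chi_\Gamma,\chi_{F_0},\ldots,\chi_{F_{11}}$ are pairwise comaximal. Let $\ell,c$ be the numbers attached to $F_{11}$. Apply the same proposition to $f$ and $\pi=x$ to get $\widetilde F,\tilde\ell,\tilde c$. Let $s$ be as in Lemma \ref{traces} for $f$, and let $\tilde r:=\tilde c+2+\tilde\ell+s$.

Choose $d=2b$ such that $b$ is divisible by $c$, by $\tilde c$, and by the sizes of all $F_i$, and such that
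\[
d\ge\max\{t\gamma+\ell,\ 2c(c+2),\ 2\tilde c\tilde r\}.
\]
Put $\rho:=4d+1$ and $n_0:=17d$. These depend only on $f$ and $g$. Let $n\ge n_0$, $\sigma(A)\ge\rho$, and $\Tr(A)\in T_f(R)+T_g(R)$.

\smallskip
Step 2: the matrix $C_0$. For $0\le i\le10$, let $G_i$ be a direct sum of copies of $F_i$, of size $d$ if $i=0$ and of size $b$ otherwise. Write $n-6d=\ell m+u$ with $t\gamma\le u<t\gamma+\ell$. Then $u\le d$ and $\ell m\ge10d$. The matrix $D:=F_{11}^{[m]}$ is $d$-cyclic by Lemma \ref{recut}.

Let $U\in M_u(\bbz)$ be the direct sum of $j$ copies of $\Gamma$ and a zero matrix, where $0\le j<t$. Let $C_0:=\Diag(G_0,\ldots,G_{10},D,U)$. It is a value of $-g$, and its blocks have pairwise comaximal characteristic polynomials. By (\ref{EQ4}) we can choose $j$ such that
\[
\Tr(A)+\Tr(C_0)\in T_f(R).
\]

\smallskip
Step 3: the matrix $B_0$. Write $n-s=\tilde\ell\tilde m+r$ with $0\le r<\tilde\ell$. By Lemma \ref{traces} there is a value $\Lambda\in M_s(R)$ of $f$ such that
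\[
B_0:=\Diag\bigl(\widetilde F^{[\tilde m]},0_r,\Lambda\bigr)
\]
has trace $\Tr(A)+\Tr(C_0)$. The matrix $B_0$ is a value of $f$. The chains of its first block show that it has type $(\tilde c,\tilde r)$, so it is $d$-cyclic by Lemma \ref{recut}.

\smallskip
Proposition \ref{classes} now gives $A=B-C$ with $B\sim B_0$ and $C\sim C_0$. Here $B$ is a value of $f$ and $-C$ is a value of $g$.
\end{proof}

\begin{example}\label{EX1}
If the upper right $\lfloor n/2\rfloor\times\lceil n/2\rceil$ block of $A\in M_n(\bbz)$ has rank at least $\rho$ modulo every prime, then $\sigma(A)\ge\rho$. Over $\bbf_p$, at most $p^{\rho n}$ such blocks have rank less than $\rho$. By Theorem \ref{classical} (c), for $n$ large the hypothesis of Theorem \ref{thm2} fails on a set of upper density at most $\sum_pp^{\rho n-\lfloor n^2/4\rfloor}=2^{-n^2/4+O(n)}$.
\end{example}

\section{The case of matrices congruent to scalars}\label{S7}

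In this section $R=\bbz$.

\begin{prop}\label{obstruction}
Let $p$ be a prime divisor of $k$, and let $A\in M_n(\bbz)$ be a sum of two $k$th powers.

(a) If $p$ is odd and $A\equiv0\pmod p$, then $\Tr(A)\equiv0\pmod{p^2}$.

(b) If $p=2$ and $A\equiv I_n\pmod2$, then $\Tr(A)\equiv n\pmod4$.
\end{prop}

\begin{proof}
We have $A=X^p+Y^p$ for some integer matrices $X,Y$. For any integer matrix $M$, $\Tr(M^p)-\Tr(M)^p$ is $p$ times a universal integer polynomial in the coefficients of $\chi_M$. So $\chi_M$ modulo $p$ determines $\Tr(M^p)$ modulo $p^2$. As the Frobenius map is injective, $M^p$ modulo $p$ determines $\chi_M$ modulo $p$.

In case (a) we have $Y^p\equiv(-X)^p\pmod p$. Hence $\Tr(Y^p)\equiv-\Tr(X^p)\pmod{p^2}$.

In case (b) we have $Y^2\equiv(I_n+X)^2\pmod2$. Hence
\[
\Tr(A)\equiv n+2\bigl(\Tr(X)+\Tr(X^2)\bigr)\equiv n\pmod4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
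A matrix is nonscalar modulo every prime if and only if the $n^2-1$ numbers $a_{ij}$ ($i\ne j$) and $a_{ii}-a_{11}$ ($i>1$) have greatest common divisor $1$. By Theorem \ref{classical} (c), such matrices have density $1/\zeta(n^2-1)\ge1-2^{2-n^2}$. So the upper bound follows from Theorem \ref{thm1}. The matrices excluded by Proposition \ref{obstruction} have density $p^{-n^2}(1-1/p)$, which gives the lower bounds.
\end{proof}

The next example shows that in the simplest case the obstruction found above is the only one.

\begin{example}\label{EX2}
Let $k=p$ be an odd prime, let $n\ge4p^3\ln(2p)$, and let $A=pA_0$ with $\sigma(A_0)\ge1$. Then $A$ is a sum of two $p$th powers if and only if $p$ divides $\Tr(A_0)$.

Necessity is Proposition \ref{obstruction} (a). Conversely, let $P$ and $P'$ be the polynomials constructed in the proof of Proposition \ref{radical} for $\tau=\Tr(A)$ and $\tau=0$. The two constructions can use the same choices except for $\theta$, and the two values of $\theta$ are congruent modulo $p$. So $P\equiv P'\pmod p$. Theorem \ref{thm3}, with $a=0$, $N=p$, and $Q(x)=(-1)^nP'(-x)$, gives $A=B+C$ with $\chi_B=P$ and $\chi_{-C}=P'$. As $p$ is odd, both summands are $p$th powers.
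\end{example}

\section{Open Problems}\label{S8}

\noindent{\bf Problem 1.} For $n$ large in terms of $k$, decide whether a nonscalar matrix in $M_n(\bbz)$ that is a sum of two $k$th powers over every $\bbz_p$ is such a sum over $\bbz$.

\smallskip\noindent{\bf Problem 2.} Determine for which $f$ and $g$ one can take $\rho=1$ in Theorem \ref{thm2} when $R=\bbz$.

\smallskip\noindent{\bf Problem 3.} Decide whether Theorem \ref{thm3} holds without the assumption that $Q$ has a root.

\smallskip\noindent{\bf Problem 4.} Find the order of growth in $k$ of the smallest bound on $n$ for which Theorem \ref{thm1} holds.

\end{document}
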